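\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\Sw}{SW}

\begin{document}

\title[Exotic unknots from the Borromean rings]{Exotic nullhomologous 2-spheres and 2-tori from the Borromean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\emph{Abstract}: We give a short proof of Torres's theorem on infinite sets of topologically unknotted and pairwise smoothly inequivalent nullhomologous 2-spheres and 2-tori in closed 4-manifolds. Each 2-torus is the product of a circle with a twisted Whitehead curve, and each 2-sphere is a compression of one of the 2-tori. One integer tells the surfaces apart smoothly, and one intersection matrix unknots them topologically. The hypothesis on the second Betti number in the original statement is not needed.

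\section{Introduction and main result}\label{Introduction}

Manifolds and embeddings are smooth unless we say otherwise. Two surfaces in a 4-manifold are \emph{equivalent} if an ambient diffeomorphism, orientation-preserving or not, takes one to the other. They are \emph{topologically isotopic} if a homeomorphism isotopic to the identity does so. A surface is \emph{smoothly knotted} if it bounds no embedded handlebody, and \emph{topologically unknotted} if it is topologically isotopic to a surface that bounds one. Its \emph{knot group} is the fundamental group of its complement.

Infinite sets of topologically isotopic and pairwise inequivalent orientable surfaces go back to the rim surgery of Fintushel-Stern \cite{FSSurfaces}. Hoffman-Sunukjian \cite{HS} found such sets of topologically unknotted 2-tori by combining the knot surgery formula \cite{FSKnots} with an isotopy theorem of Sunukjian \cite{Sunukjian}, which requires $b_2\geq|\sigma|+6$. Torres \cite[Theorem A]{Torres} obtained 2-spheres as well as 2-tori, together with a description of their surgeries. His construction has since been adapted to 2-links by Bais-Benyahia-Malech-Torres \cite{BBMT} and to other knot groups by Benyahia \cite{Benyahia}. The purpose of this note is to give a simpler proof of his theorem, in the following form.

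\begin{thm}\label{Theorem A}
Let $X$ be a closed simply connected symplectic 4-manifold. Let $T\subset X$ be a 2-torus with trivial normal bundle and simply connected complement, and assume that $T$ is symplectic, or Lagrangian and homologically essential. There are pairwise non-diffeomorphic 4-manifolds $\{Z_n:n\geq1\}$, all homeomorphic to $X\#S^2\times S^2\#S^1\times S^3$, for which the following holds.

$\bullet$ The manifold $X\#S^2\times S^2$ contains topologically isotopic and pairwise inequivalent nullhomologous 2-spheres $\{S_n:n\geq1\}$ with knot group $\Z$, and surgery along $S_n$ yields $Z_n$.

$\bullet$ The manifold $X$ contains topologically isotopic and pairwise inequivalent nullhomologous 2-tori $\{T_n:n\geq1\}$ with knot group $\Z$, and a torus surgery along $T_n$ yields $Z_n$.

All of these surfaces are topologically unknotted and smoothly knotted.
\end{thm}

In \cite{Torres} the second item carries the hypothesis $b_2(X)\geq|\sigma(X)|+6$. We do not use it, so $T$ may be a regular fiber of the rational elliptic surface, for example.

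The manifolds $Z_n$ are in essence those of \cite{Torres}, which are modelled on a construction of Szab\'o \cite{Szabo}. The argument is simpler in three places.

\begin{enumerate}
\item Torres builds $Z_n$ first, from the 4-torus, and must then recognize the manifolds obtained from it by surgery. We start with 2-tori that visibly lie in $X$. No Kirby calculus and no fundamental group computations in the 4-torus are needed.
\item We show that the Seiberg-Witten invariants of each multiplicity zero surgery along $T_n$ are exactly $n$ times those of the same surgery along $T_1$. A greatest common divisor therefore recovers $n$ from $Z_n$, from $S_n$ and from $T_n$. We need neither the knot surgery formula nor a passage to a subsequence.
\item Four explicit surfaces determine the equivariant intersection form of $Z_n$, and with it the forms of both exteriors. The criterion of Conway-Powell \cite{CP} then gives all the topological claims at once. This replaces the normal invariants, the Perron-Quinn isotopy theorem and the theorem of Sunukjian that are used in \cite{Torres}.
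\end{enumerate}

Several ideas are borrowed. Tori of the form $S^1\times(\text{unknot})$ near $T$, and the computation of their knot groups, are taken from Hoffman-Sunukjian \cite{HS}. Surgery on Bing doubles in $T^2\times D^2$ appears in Fintushel-Stern \cite{FSPinwheels}, and the round handle of Section \ref{Section Spheres} comes from Baykur-Sunukjian \cite[Lemmas 2 and 4]{BS}. Distinguishing a 2-torus by the Seiberg-Witten invariants of all its surgeries is due to Fintushel-Stern \cite{FSTori}, and linear growth under $1/n$-surgery is exploited in \cite{Szabo, FPS}. Juh\'asz-Powell \cite{JP} have used \cite{CP} to unknot other 2-tori. See also the recent preprint \cite{Conway} on the unknotting problem, which is not used here.

The general theorems that we quote are stated in Section \ref{Section Quoted}. The surfaces are constructed in Sections \ref{Section Tori} and \ref{Section Spheres}, and their smooth and topological invariants are computed in Sections \ref{Section Smooth} and \ref{Section Forms}. Section \ref{Section Proof} assembles the proof of Theorem \ref{Theorem A}.

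\section{Tools and building blocks}\label{Section Tools}

\subsection{Results from the literature}\label{Section Quoted}

Let $N$ be a compact oriented 4-manifold with $\partial N=T^3$, and let $\beta\in H_1(\partial N)$ be primitive. We write $N(\beta)$ for the result of gluing $T^2\times D^2$ to $N$ so that $\partial D^2$ represents $\beta$. The Seiberg-Witten invariant of a closed oriented 4-manifold with $b^+\geq2$ is an integer-valued function $\Sw$ on its $\Spinc$-structures, defined up to an overall sign.

\begin{theorem}\label{Theorem Smooth}\
\begin{enumerate}
\item[(a)] \cite[Section 4.6]{Nicolaescu}. The function $\Sw$ vanishes on a connected sum of two manifolds that both have $b^+\geq1$.
\item[(b)] Taubes \cite{Taubes}. On a symplectic 4-manifold with $b^+\geq2$, the function $\Sw$ takes the value $\pm1$ on the canonical $\Spinc$-structure.
\item[(c)] Morgan-Mrowka-Szab\'o \cite{MMS}, cf. \cite[Section 2]{FSTori}. Suppose that $b^+(N)\geq2$, and let $\mathfrak t$ be a $\Spinc$-structure on $N$ with $c_1(\mathfrak t)|_{\partial N}=0$. With suitable choices of the overall signs, the sum of $\Sw_{N(\beta)}$ over all extensions of $\mathfrak t$ is a linear function of $\beta$.
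\item[(d)] Gompf \cite[Theorem 1.4 and Lemma 1.6]{Gompf}. A fiber sum of symplectic 4-manifolds along symplectic 2-tori of self-intersection zero and equal area, identified compatibly with orientations, is symplectic for any choice of framings. A homologically essential Lagrangian 2-torus becomes symplectic after a perturbation of the symplectic form.
\end{enumerate}
\end{theorem}

Put $\Lambda=\Z[t^{\pm1}]$ and $\bar t=t^{-1}$. If $Z$ is a compact oriented 4-manifold with $\pi_1Z=\Z$, then $H_2(Z;\Lambda)$ is the second homology of the universal cover $p:\widetilde Z\to Z$. It carries the hermitian equivariant intersection form $\lambda_Z$, which we take to be linear in the first variable. Setting $t=1$ in $\lambda_Z(u,v)$ gives the ordinary intersection number $Q_Z(p_*u,p_*v)$. If $Z$ is closed, then $H_2(Z;\Lambda)$ is free of rank $b_2(Z)$ \cite[Section 10.7]{FQ}.

\begin{theorem}[Conway-Powell {\cite[Theorem 1.4(1)]{CP}}]\label{Theorem CP}
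Let $\Sigma_0$ and $\Sigma_1$ be closed connected oriented surfaces of the same genus, both with knot group $\Z$, in a closed simply connected oriented 4-manifold. If their exteriors have isometric equivariant intersection forms, then an orientation-preserving ambient homeomorphism $g$ takes $\Sigma_0$ to $\Sigma_1$.
\end{theorem}

\emph{If $\Sigma_0$ lies in a 4-ball, then the two surfaces are topologically isotopic.} Indeed, by Quinn's annulus theorem \cite{Quinn}, $g$ is isotopic to a homeomorphism $g'$ that is the identity on the ball, and $g\circ(g')^{-1}$ takes $\Sigma_0$ to $\Sigma_1$.

We will also use an elementary fact. In a free module of rank $k$ over $\Z$ or $\Lambda$ with a hermitian form, any $k$ elements with invertible Gram matrix are a basis, since the determinant of their coordinate matrix divides a unit.

\subsection{Tori from the Borromean rings}\label{Section Tori}

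From now on $X$ and $T$ are as in Theorem \ref{Theorem A}. Put $W=X\setminus\nu(T)$ and $b=b_2(X)$. Since $W$ is simply connected, there is a class $T^*\in H_2(X)$ with $[T]\cdot T^*=1$. As $[T]^2=0$, it follows that $b^\pm(X)\geq1$.

Let $K\cup J\cup C\subset S^3$ be the Borromean rings, with meridians $m_K,m_J,m_C$ and longitudes $\ell_K,\ell_J,\ell_C$. Any two components form an unlink, so the three longitudes are nullhomologous in the exterior of the link. Let $V$ be the solid torus $S^3\setminus\nu(K)$, and fix an identification
\[
\nu(T)=S^1\times V
\]
under which $T$ is the product of $S^1$ with the core of $V$. Then $\ell_K$ is the meridian of $T$. Denote the class of the factor $S^1$ by $\theta$.

For $n\geq0$, perform Dehn surgery on $C$ with slope $m_C+n\ell_C$. Twisting along a disk in $V$ bounded by $C$ identifies the result with $V$, relative to the boundary. Let $J_n\subset V$ be the image of $J$. The following properties hold.
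\begin{itemize}
\item $J_n$ is unknotted in $S^3$, because $J$ bounds a disk that misses $C$.
\item $\ell_J$ is the longitude of $J_n$, and $J_n$ has linking number zero with $K$. In particular, $J_n$ has a connected Seifert surface in $V$.
\item $J_0$ bounds a disk in $V$, and $K\cup J_1$ is a Whitehead link.
\end{itemize}
Let $M_n$ be the result of 0-surgery on $J_n\subset V$, and define
\begin{equation}\label{Definition Tn}
T_n=S^1\times J_n\subset X,\qquad E_n=X\setminus\nu(T_n),\qquad Z_n=E_n(\ell_J)=W\cup(S^1\times M_n).
\end{equation}
The 2-torus $T_n$ is nullhomologous, as it bounds the product of $S^1$ with the Seifert surface. The latter caps off to a closed connected surface $F\subset M_n$, which meets the core $\gamma$ of the surgery solid torus once. We also regard $\gamma$ as a loop in $Z_n$. The classes
\[
f=[\{1\}\times F]\quad\text{and}\quad c=[S^1\times\gamma]
\]
in $H_2(Z_n)$ can be oriented to have Gram matrix $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

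\begin{lemma}\label{Lemma Tori}
The groups $\pi_1E_n$ and $\pi_1Z_n$ are infinite cyclic. They are generated by $m_J$, which is isotopic to $\gamma$ in $Z_n$, and the loops $\theta$ and $\ell_J$ are trivial in them. Moreover, $Q_{Z_n}\cong Q_X\oplus H$, where $H$ is spanned by $f$ and $c$.
\end{lemma}

\begin{proof}
Gluing $W$ to $S^1\times(V\setminus\nu(J_n))$ kills exactly $\theta$, $m_K$ and $\ell_K$ in the fundamental group. Killing the first two leaves $\pi_1(S^3\setminus J_n)=\Z$, in which $\ell_K$ and $\ell_J$ are already trivial. This proves the claims on $\pi_1$.

Since $\chi(Z_n)=\chi(X)$, the group $H_2(Z_n)$ is free of rank $b+2$. Thus $\langle f,c\rangle^\perp$ is unimodular of rank $b$. A basis of it is represented by surfaces that miss $S^1\times\gamma$, and so lie in $E_n\subset X$. Their Gram matrix is invertible, so they are also a basis of $H_2(X)$.
\end{proof}

\subsection{Spheres from a round handle}\label{Section Spheres}

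\begin{lemma}\label{Lemma Spheres}
There is a nullhomologous 2-sphere $S_n\subset X\#S^2\times S^2$ with exterior $Z_n\setminus\nu(\gamma)$, along which surgery yields $Z_n$. Its knot group is $\Z$.
\end{lemma}

\begin{proof}
Let $h=D^2\times D^2$ be a 0-framed 2-handle for $J_n$. Attaching $S^1\times h$ to $X\times[0,1]$ along $\nu(T_n)=S^1\times\nu(J_n)$ gives a cobordism from $X$ to $Z_n$. Cut $S^1$ into two arcs $I$ and $I'$. Then $I\times h$ is a 5-dimensional 2-handle, and $I'\times h$ is a 3-handle that is attached after it and has belt circle $\gamma$. Let $X'$ be the level between the two handles, and let $S_n\subset X'$ be the attaching sphere of the 3-handle. Surgery along $S_n$ yields $Z_n$, and $X'\setminus\nu(S_n)=Z_n\setminus\nu(\gamma)$ has fundamental group $\Z$ by Lemma \ref{Lemma Tori}.

The manifold $X'$ is obtained from $X$ by surgery along a loop. It is therefore $X\#S^2\times S^2$ or $X\#S^2\tilde\times S^2$, and these two are diffeomorphic if $Q_X$ is odd \cite[Section 5.2]{GS}. A basis of $H_2(Z_n)$ is represented by surfaces that miss $\gamma$. These lie in $X'\setminus S_n$, and by their Gram matrix they are a basis of $H_2(X')$. Hence $[S_n]=0$ and $Q_{X'}\cong Q_X\oplus H$. If $Q_X$ is even, this rules out the twisted summand.
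\end{proof}

\subsection{A divisibility invariant}\label{Section Smooth}

Let $\Sigma\subset X$ be a nullhomologous 2-torus with exterior $E$, so that $H_1(E)=\Z$. Call a primitive class $\alpha\in H_1(\partial E)$ a \emph{null slope} if it vanishes in $H_1(E)$. For a null slope, $E(\alpha)$ has $b_1=1$ and has the Euler characteristic and signature of $X$. Hence
\begin{equation}\label{Betti}
b^\pm(E(\alpha))=b^\pm(X)+1\geq2.
\end{equation}

\begin{definition}
For a closed oriented 4-manifold $Z$ with $b^\pm(Z)\geq2$, let $d(Z)\geq0$ be the greatest common divisor of all the values of $\Sw$ on $Z$ and on $Z$ with the opposite orientation. For $\Sigma$ as above, let $d(\Sigma)$ be the greatest common divisor of the integers $d(E(\alpha))$ over all null slopes $\alpha$.
\end{definition}

These integers depend only on the unoriented diffeomorphism types of $Z$ and $E$.

\begin{proposition}\label{Proposition Smooth}
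If a 2-torus $\Sigma\subset X$ bounds a solid torus, then it lies in a 4-ball and $d(\Sigma)=0$. For every $n\geq0$ we have $d(Z_n)=d(T_n)=n$.
\end{proposition}

\begin{proof}
A solid torus shrinks into a neighborhood of its core, and the core is isotopic into a 4-ball because $\pi_1X=1$. So if $\Sigma$ bounds a solid torus, then it lies in a ball and $E(\alpha)=X\#P$ for some closed manifold $P$. By (\ref{Betti}), $b^\pm(P)=1$ for every null slope, and Theorem \ref{Theorem Smooth}(a) gives $d(\Sigma)=0$. This applies to $T_0$.

By Lemma \ref{Lemma Tori}, the null slopes of $T_n$ are the primitive combinations of $\theta$ and $\ell_J$, whatever $n$ is. Fix one of them, $\alpha$. Let $N$ be obtained from the exterior of $S^1\times(J\cup C)$ in $X$ by filling $S^1\times\partial\nu(J)$ along $\alpha$. Then
\[
E_n(\alpha)=N(m_C+n\ell_C).
\]
The core 2-torus of this last filling is isotopic to $S^1\times\ell_C$, so it is nullhomologous. It follows that $b^\pm(N)\geq2$, and that every $\Spinc$-structure on $E_n(\alpha)$ restricts to a structure $\mathfrak t$ on $N$ with $c_1(\mathfrak t)|_{\partial N}=0$. Conversely, every such $\mathfrak t$ has exactly one extension $\mathfrak t_n$ to $E_n(\alpha)$, since two extensions differ by a multiple of the Poincar\'e dual of the core. Apply Theorem \ref{Theorem Smooth}(c) to
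\[
m_C+n\ell_C=n(m_C+\ell_C)+(1-n)m_C.
\]
The term that comes from $m_C$ vanishes because $d(T_0)=0$. For either orientation we obtain
\begin{equation}\label{Linear}
\Sw_{E_n(\alpha)}(\mathfrak t_n)=\pm n\,\Sw_{E_1(\alpha)}(\mathfrak t_1).
\end{equation}
Thus $d(Z_n)=n\,d(Z_1)$ and $d(T_n)=n\,d(T_1)$. Since $d(T_1)$ divides $d(Z_1)$, it remains to show that $d(Z_1)=1$. By Theorem \ref{Theorem Smooth}(b), it is enough that $Z_1$ be symplectic.

The Whitehead link $K\cup J_1$ is fibered, being the closure of a homogeneous braid \cite{Stallings}. As its linking number is zero, the fibration extends to a fibration $\tau:Y\to S^1$ of the 0-surgery $Y$ on both components. The core $k$ of the solid torus $Y\setminus M_1$ is a section, and by (\ref{Definition Tn}) the manifold $Z_1$ is a fiber sum of $X$ and $S^1\times Y$ along $T$ and $S^1\times k$. Following Thurston \cite{Thurston}, take a closed 2-form $\eta$ on $Y$ that restricts to an area form on each fiber. For every $r\neq0$ the forms $\pm\eta+r\,d\theta\wedge d\tau$ are symplectic on $S^1\times Y$ and on $S^1\times k$. Choose the sign and $r$ to match orientations and areas. Theorem \ref{Theorem Smooth}(d) then shows that $Z_1$ is symplectic.
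\end{proof}

\subsection{The equivariant intersection forms}\label{Section Forms}

\begin{lemma}\label{Lemma Extended}
There is an isometry $\lambda_{Z_n}\cong Q_{Z_n}\otimes\Lambda$ under which $p_*$ is evaluation at $t=1$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_{Z_n}$. We first find two surfaces $x_1,x_2$ and two singular 2-spheres $y_1,y_2$ in $Z_n=W\cup(S^1\times M_n)$ that are dual to them.

The loop $\ell_K$ is trivial in $\pi_1M_n/\langle\!\langle m_K\rangle\!\rangle=\pi_1(S^1\times S^2)$. Hence there is a singular planar surface $\Pi$ in $M_n$ whose boundary consists of $\ell_K$ and of parallel copies of $m_K$, all on $\partial M_n$. Since $F$ is connected and non-separating, there is a proper arc $a\subset M_n$ that crosses $F$ once. Take a collar of $\partial M_n$ that misses $F$ and in which $\Pi$ and $a$ are products. In the interior of the collar, choose a parallel copy $m'$ of $m_K$ that misses $a$ and meets $\Pi$ once, in the annulus adjacent to $\ell_K$. Put
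\[
x_1=S^1\times m',\qquad x_2=\{1\}\times F.
\]
Let $y_1$ and $y_2$ be obtained from $\{-1\}\times\Pi$ and $S^1\times a$, respectively, by capping off their boundary circles with singular disks in the simply connected manifold $W$.

All four surfaces lift to $\widetilde Z_n$. Indeed, $y_1$ and $y_2$ are spheres, and $x_1$ is homotopic into $W$. As for $x_2$, the map $\pi_1M_n\to\pi_1Z_n=\Z$ counts intersections with $F$, and loops on $F$ can be pushed off $F$. The surfaces $x_1$ and $x_2$ are disjoint and have trivial normal bundles. Moreover, $x_i$ meets $y_j$ in one transverse point if $i=j$, and misses it otherwise. For suitable lifts and orientations we therefore have
\[
\lambda(x_i,x_j)=0\quad\text{and}\quad\lambda(x_i,y_j)=\delta_{ij}.
\]

The sublattice $\langle[T],T^*\rangle^\perp\subset H_2(X)$ is unimodular of rank $b-2$, and a basis of it is represented by surfaces in $W$. Lift them to a single copy of $W$ in $\widetilde Z_n$. This gives classes $z_1,\dots,z_{b-2}$ with $\lambda(z_k,x_i)=0$, whose Gram matrix $A$ is an invertible integer matrix.

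Now replace $z_k$ by $z_k-\sum_i\lambda(z_k,y_i)x_i$. This makes it orthogonal to $y_1$ and $y_2$, and does not change $A$. Next write the hermitian matrix $(\lambda(y_i,y_j))$ as $B+D+\bar D^{\top}$, where $B$ is its constant term and $D$ collects the positive powers of $t$. Replace $y_i$ by $y_i-\sum_jD_{ij}x_j$. The Gram matrix of the $b+2$ classes $x_i,y_i,z_k$ becomes
\[
\begin{pmatrix}0&I_2\\I_2&B\end{pmatrix}\oplus A,
\]
which is an invertible integer matrix. So these classes are a basis of $H_2(Z_n;\Lambda)$, and their images under $p_*$ are a basis of $H_2(Z_n)$ with the same Gram matrix.
\end{proof}

\begin{proposition}\label{Proposition Forms}
For every $n\geq0$, the equivariant intersection forms of the exteriors of $S_n$ and of $T_n$ are isometric, respectively, to
\[
(Q_X\oplus H)\otimes\Lambda\qquad\text{and}\qquad(Q_X\otimes\Lambda)\oplus\begin{pmatrix}0&t-1\\t^{-1}-1&0\end{pmatrix}.
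\]
\end{proposition}

\begin{proof}
Let $E$ be either exterior. It is obtained from $Z_n$ by removing $\nu(\gamma)$ or $\nu(S^1\times\gamma)$, whose preimage in $\widetilde Z_n$ is $\R\times D^3$ or $S^1\times\R\times D^2$. In both cases $H_3(Z_n,E;\Lambda)\cong\Z$ by excision, and a generator is the image of a lift of the closed 3-manifold $S^1\times F$. We thus have an exact sequence
\[
0\to H_2(E;\Lambda)\to H_2(Z_n;\Lambda)\to H_2(Z_n,E;\Lambda),
\]
in which $\lambda_{Z_n}$ restricts to $\lambda_E$. By Lemmas \ref{Lemma Tori} and \ref{Lemma Extended}, the middle term is $(Q_X\oplus H)\otimes\Lambda$. For $S_n$ the last term is zero. For $T_n$ it is $\Z$, and the last map is $v\mapsto p_*(v)\cdot c$. Its kernel is $(Q_X\otimes\Lambda)\oplus\Lambda(t-1)f\oplus\Lambda c$.
\end{proof}

\section{Proof of the main result}\label{Section Proof}

\begin{proof}[Proof of Theorem \ref{Theorem A}]
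Take $T_n$ and $Z_n$ from (\ref{Definition Tn}) and $S_n$ from Lemma \ref{Lemma Spheres}, for $n\geq1$. We have seen in Sections \ref{Section Tori} and \ref{Section Spheres} that these surfaces are nullhomologous, have knot group $\Z$, and yield $Z_n$ by surgery. Two steps remain.

The first step is topological. Let $U$ be a standard 2-sphere in a 4-ball in $X\#S^2\times S^2$. Its exterior is $X\#S^2\times S^2\#S^1\times D^3$, whose equivariant intersection form is $(Q_X\oplus H)\otimes\Lambda$. The 2-torus $T_0$ bounds a solid torus and lies in a 4-ball in $X$. By Proposition \ref{Proposition Forms}, Theorem \ref{Theorem CP} and the observation that follows it, every $S_n$ is topologically isotopic to $U$ and every $T_n$ is topologically isotopic to $T_0$. Normal bundles of locally flat surfaces are unique \cite[Section 9.3]{FQ}, so $Z_n$ is homeomorphic to the result of surgery along $U$. This is $X\#S^2\times S^2\#S^1\times S^3$.

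The second step is smooth. By Proposition \ref{Proposition Smooth}, $d(Z_n)=d(T_n)=n$. Hence the $Z_n$ are pairwise non-diffeomorphic, and the $T_n$ are pairwise inequivalent and smoothly knotted. Equivalent 2-spheres have diffeomorphic surgeries, so the $S_n$ are pairwise inequivalent too. Finally, if $S_n$ bounded a 3-ball, then $Z_n$ would be diffeomorphic to $X\#S^2\times S^2\#S^1\times S^3$, and Theorem \ref{Theorem Smooth}(a) would give $n=d(Z_n)=0$.
\end{proof}

\end{document}
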